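\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}
\title{Exact cancellation and finite Unruh radiation from an accelerated charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vacuum fluctuations shake the trajectory of a uniformly accelerated charge. Earlier studies of the resulting radiation found a partial cancellation by interference, with a divergent remainder. We complete the calculation at first order in $\hbar$, for scalar and electromagnetic fields, keeping all three directions of motion and all orders of the radiation damping. The retarded terms cancel exactly and the remainder is finite. The spectrum and the radiated energy reduce to single integrals. For a weakly damped charge in equilibrium in a uniform electric field, the energy is the Larmor value times $1-(15\pi^2/16-19/6)\,T_U/m$. At order $e^2\hbar$ we also find a local formula for the forward flux from arbitrary rectilinear motion. At constant acceleration this flux is proportional to the transverse temperature of the particle minus the Unruh temperature $T_U$.
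\end{abstract}

\section{STOCHASTIC EQUATION in THREE DIRECTIONS}

A charge with proper acceleration $a$ performs Brownian motion at the temperature $T_U=\hbar a/2\pi$. Chen and Tajima \cite{CT} proposed to look for the radiation of this motion along the axis, where the Larmor radiation vanishes. For an internal detector, such radiation is cancelled by interference with the vacuum field \cite{RSG}. How much survives for a charge?

Iso, Yamamoto and Zhang \cite{IYZ} studied the transverse fluctuations and found that the cancellation is only partial. Oshita, Yamamoto and Zhang \cite{OYZ} evaluated the remainder, for photons as well as scalars. Their flux has quadratic and logarithmic divergences, and is mostly negative once these are dropped. They left the divergences and the longitudinal motion as open problems. Lin and Hu \cite{LH26} recently treated a wave packet at finite times. They stressed that the mean second-order field must be included, and found a power that grows secularly. The one-photon process without damping \cite{NR,HW,YN} and the lowest-order emission of photon pairs \cite{pairs} have been studied separately.

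Here we solve the equilibrium problem completely at order $\hbar$. The results are the exact cancellation (\ref{cancel}), the finite flux (\ref{flux}), the spectrum (\ref{spec}) and the energy (\ref{energy})--(\ref{weak}). The forward flux (\ref{axis}) needs neither equilibrium nor uniform acceleration.

As in \cite{IYZ,OYZ}, the particle is a spinless point charge obeying the stochastic Abraham--Lorentz--Dirac (ALD) equation \cite{JH}. Its coupling is $e\int\phi\,d\ell$, with $d\ell$ the proper time element, or $-e\int A_\mu dz^\mu$ in Feynman gauge. We write $\Phi$ for either field and $\Phi_h$ for its incoming vacuum part. Operators are symmetrically ordered. We expand in $\hbar$ at fixed $e,m,a$, so the small parameter is $T_U/m$. No expansion is made in the classical damping parameter
\begin{equation}
\sigma=\frac{\gamma a}{m},\qquad
\gamma=\frac{e^2}{12\pi}\ \text{(scalar)},\qquad
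\gamma=\frac{e^2}{6\pi}\ \text{(photon)} .
\end{equation}

We set $\hbar=c=a=1$, so that $T_U=1/2\pi$, and write the trajectory as
\begin{equation}
z(\tau)=(R\sinh\tau,\ R\cosh\tau,\ q_2,\ q_3),\qquad R=1+q_1 .
\end{equation}
Since $R$ fluctuates, $a$ needs a definition at order $\hbar$. We choose $a^{-2}=\langle R^2\rangle$, that is,
\begin{equation}
\langle q_1\rangle=-\tfrac12\langle q_1^2\rangle . \label{defa}
\end{equation}

The interaction linear in $q$ is $\int d\tau\,q_\alpha F_\alpha$. For photons, $F_\alpha$ is $e$ times the electric field in the rest frame. For scalars, $F_1=e(\partial_R+1)\phi_h$ and $F_i=e\partial_i\phi_h$ for $i=2,3$. The linearized ALD equation is
\begin{equation}
m(\ddot q_\alpha+\Omega_\alpha^2q_\alpha)-\gamma(\dddot q_\alpha-\dot q_\alpha)=F_\alpha . \label{ald}
\end{equation}
The transverse equation is that of \cite{IYZ}. The longitudinal one follows because the proper acceleration is $1+\ddot q_1-q_1$, and the reaction force is $\gamma$ times its derivative. A uniform electric field gives $\Omega_\perp^2=0$ and $\Omega_\parallel^2=-1$. We first add a harmonic potential for the $q_\alpha$ that makes both positive, and remove it in Section 3.

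Differentiating the vacuum function $-1/[4\pi^2(x-x')^2]$ gives the known isotropic noise \cite{Boyer,IYZ}
\begin{equation}
\langle F_\alpha(\tau)F_\beta(0)\rangle
=\frac{3\gamma\,\delta_{\alpha\beta}}{8\pi\sinh^4\frac{\tau-i0}{2}}
=\delta_{\alpha\beta}\int\frac{d\omega}{2\pi}\,
\frac{2\gamma\omega(1+\omega^2)}{1-e^{-2\pi\omega}}\,e^{-i\omega\tau}.
\end{equation}
By equilibrium we mean the stationary solution. At linear order it is $\tilde q_\alpha(\omega)=\chi_\alpha(\omega)\tilde F_\alpha(\omega)$, where
\begin{equation}
\chi_\alpha(\omega)=\frac1{m(\Omega_\alpha^2-\omega^2)-i\gamma\omega(1+\omega^2)} .
\end{equation}
Because $\im\chi=\gamma\omega(1+\omega^2)|\chi|^2$, its correlator is
\begin{equation}
\langle q_\alpha(\tau)q_\beta(0)\rangle=\delta_{\alpha\beta}\int\frac{d\omega}{2\pi}\,
\frac{2\im\chi_\alpha}{1-e^{-2\pi\omega}}\,e^{-i\omega\tau}. \label{fdt}
\end{equation}
The symmetrized correlator, denoted $\langle\ \rangle_S$, has the weight $\im\chi_\alpha\coth\pi\omega$. We will also need
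\begin{equation}
Q=\langle q_2^2\rangle-\langle q_1^2\rangle
=\int\frac{d\omega}{2\pi}\,(\im\chi_\perp-\im\chi_\parallel)\coth\pi\omega . \label{Q}
\end{equation}

\section{RADIATION and INTERFERENCE}

Write $\Phi=\Phi_h+\Phi_0+\Phi_1+\Phi_2+\cdots$, where $\Phi_k$ is the retarded field at $k$th order in the noise. To order $\hbar$, the term $\Phi_2$ enters the two-point function only through the mean field $\langle\Phi\rangle$. The connected part is the correlator of $\Phi_h+\Phi_1$.

Let $z_0$ be the unperturbed trajectory. Modulo $2\pi i$, the equation $(x-z_0(\tau))^2=0$ has two roots \cite{IYZ}. One is the retarded time $\tau_-$. The other is $\hat\tau_+=\tau_+$ in the right wedge $x^1>|x^0|$, and $\hat\tau_+=\tau_++i\pi$ in the future wedge $x^0>|x^1|$, with $\tau_+$ real.

\subsection{Inhomogeneous Part}

Consider first a transverse displacement in the scalar model. Varying $e\int d\tau\,G_R(x-z(\tau))$ gives
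\begin{equation}
\phi_1=-\frac{e}{4\pi}\frac{\partial}{\partial x^i}\frac{q_i(\tau_-)}{\rho_0}
=\frac{e\,x^i}{4\pi\rho_0^2}\Bigl(\dot q_i+\frac{L^2}{2\rho_0}\,q_i\Bigr), \label{missing}
\end{equation}
where $\rho_0=\dot z_0(\tau_-)\cdot x$ and $L^2=1-x^\mu x_\mu$. We used $\partial_i\tau_-=-x^i/\rho_0$ and $\rho_0^2=L^4/4+(x^0)^2-(x^1)^2$.

The second term of (\ref{missing}) is absent from \cite{IYZ,OYZ}. It describes the change of the retarded time caused by the displacement. It cannot be neglected in the radiation zone, where $L^2$ and $\rho_0$ both grow linearly with the distance.

In either model, let $U^-_\alpha(x,\omega)$ be the full field $\Phi_1(x)$ produced by $q_\alpha=e^{i\omega\tau}$. Then (\ref{fdt}) gives
\begin{equation}
\langle\Phi_1(x)\Phi_1(x')\rangle_S=\sum_\alpha\int\frac{d\omega}{2\pi}\,
\im\chi_\alpha\coth\pi\omega\;U^-_\alpha(x,\omega)U^-_\alpha(x',-\omega). \label{inh}
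\end{equation}

\subsection{Interference Term}

The correlator $W_\alpha(x,\tau)=\langle\Phi_h(x)F_\alpha(\tau)\rangle_S$ is the principal value of a derivative of $-1/[4\pi^2(x-z)^2]$. It is a rational function of $e^\tau$, decays as $\tau\to\pm\infty$, and has poles only at the two roots. Before differentiation,
\[
2\pi\Res_{\tau_-}\frac{-e^{i\omega\tau}}{4\pi^2(x-z_0)^2}
=\frac{e^{i\omega\tau_-}}{4\pi\rho_0}
=\int d\tau\,e^{i\omega\tau}G_R(x-z_0).
\]
The force $F_\alpha$ and the source of $\Phi_1$ come from the same term of the action, so the same derivatives act on both sides. Hence
\begin{equation}
2\pi\Res_{\tau_-}e^{i\omega\tau}W_\alpha=U^-_\alpha .
\end{equation}
For the other root we define $U^+_\alpha=2\pi e^{i\omega(\tau_+-\hat\tau_+)}\Res_{\hat\tau_+}e^{i\omega\tau}W_\alpha$.

Now integrate around the strip $0\le\im\tau\le2\pi$, counting poles on its edges with weight one half. The result is
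\begin{equation}
\int d\tau\,e^{i\omega\tau}W_\alpha(x,\tau)
=\frac i2\bigl[\coth\pi\omega\;U^-_\alpha(x,\omega)+Z_xU^+_\alpha(x,\omega)\bigr],
\end{equation}
with $Z_x=\coth\pi\omega$ in the right wedge and $Z_x=1/\sinh\pi\omega$ in the future wedge. Therefore
\begin{align}
\langle\Phi_h(x)\Phi_1(x')\rangle_S=\frac i2\sum_\alpha\int\frac{d\omega}{2\pi}\,
&\chi_\alpha(\omega)\,U^-_\alpha(x',-\omega)\nonumber\\
&\times\bigl[\coth\pi\omega\;U^-_\alpha(x,\omega)+Z_xU^+_\alpha(x,\omega)\bigr]. \label{int}
\end{align}
The bracket is regular at $\omega=0$. When its two terms are separated we take principal values.

\subsection{Exact Cancellation}

Add to (\ref{int}) the expression with $x\leftrightarrow x'$, and change $\omega\to-\omega$ in the latter. The product $U^-U^-$ then has the coefficient
\[
\tfrac i2\,[\chi(\omega)-\chi(-\omega)]\coth\pi\omega=-\im\chi\,\coth\pi\omega ,
\]
which is opposite to that in (\ref{inh}). Thus, to order $\hbar$,
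\begin{align}
&\langle\Phi(x)\Phi(x')\rangle_S-\langle\Phi_h(x)\Phi_h(x')\rangle_S
-\langle\Phi(x)\rangle\langle\Phi(x')\rangle\nonumber\\
&\qquad=\frac i2\sum_\alpha\int\frac{d\omega}{2\pi}\,\chi_\alpha Z_x\,
U^+_\alpha(x,\omega)U^-_\alpha(x',-\omega)+(x\leftrightarrow x'). \label{cancel}
\end{align}
\emph{Every connected term built from the two retarded times cancels.} This holds in both models, for each direction and for any damping. The mechanism is the fluctuation--dissipation relation, as for the internal detector \cite{RSG,det}. The surviving term is the analogue of the one attributed in \cite{ent} to entanglement between the left and right wedges.

Away from the trajectory and the horizons, (\ref{cancel}) is smooth at $x'=x$. In the future wedge this is because $Z_x$ decays exponentially. In the right wedge the integral is the Fourier transform of a rational function times $\coth\pi\omega$, taken at the nonzero argument $\tau_+-\tau_-$. The divergences of \cite{OYZ} came from the retarded terms left over when the second term of (\ref{missing}) is omitted.

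\subsection{The Energy Flux}

We evaluate the flux for photons. Place the observer at a large distance $r$ along the $x^2$ axis, and put
\[
u=t-r=\sinh s,\qquad D=d/du,\qquad \beta=\tanh s .
\]
The two polarizations $j=1,3$ of the retarded field are
\begin{equation}
rA^j=\frac e{4\pi}\int d\tau\,\dot z^j\,\delta(u-z^0+z^2). \label{LW}
\end{equation}
To first order in $q$ this gives
\begin{equation}
\frac{4\pi r}{e}A^1=\beta+D\Bigl(\frac{q_1}{\cosh s}+\beta q_2\Bigr),\qquad
\frac{4\pi r}{e}A^3=Dq_3 .
\end{equation}
So $U^-_\alpha=(e/4\pi r)D(Y_\alpha e^{i\omega s})$, with $Y_\alpha=(1/\cosh s,\ \tanh s,\ 1)$. The second root is $\hat\tau_+=i\pi-s$, and its residue gives $U_\alpha^+=(e/4\pi r)D[Y_\alpha(i\pi-s)e^{-i\omega s}]$. Under $s\to i\pi-s$, the functions $Y_1$ and $Y_2$ change sign and $Y_3$ does not.

For the mean field, stationarity and axial symmetry give $\langle\dot q_\alpha\rangle=\langle\dot q_\alpha q_\beta\rangle_S=0$. We may therefore average (\ref{LW}) as if $q$ were constant, in which case $4\pi rA^1/e=(u+q_2)/\sqrt{R^2+(u+q_2)^2}$. With (\ref{defa}), the average is $\beta+\frac12QD^2\beta$.

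The power per solid angle is $f=r^2\sum_j\langle:\!(DA^j)^2\!:\rangle$. Boost invariance extends it to any angle $\theta$ from the axis:
\begin{align}
f(u,\theta)&=\Bigl(\frac e{4\pi}\Bigr)^2\frac{{\cal F}(u/\sin\theta)}{\sin^4\theta},\nonumber\\
{\cal F}(u)&=(D\beta)^2+Q\,D\beta\,D^3\beta\nonumber\\
&\quad+D^2D'^2\,\frac{C_\parallel(s+s')-\cosh(s-s')\,C_\perp(s+s')}{\cosh s\cosh s'}\bigg|_{s'=s}. \label{flux}
\end{align}
Here $D'$ acts on $s'$, and
\begin{equation}
C_\alpha(t)=-i\,\mathrm P\!\!\int\frac{d\omega}{2\pi}\,\frac{\chi_\alpha(\omega)e^{-i\omega t}}{\sinh\pi\omega}.
\end{equation}
The first term of ${\cal F}$ is the Larmor flux. The others are the entire correction of order $\hbar$, and need no cutoff. Since $C_\alpha$ and its derivatives are bounded, ${\cal F}=O(u^{-6})$. At fixed $u\neq0$ the flux therefore vanishes as $\sin^2\theta$: in equilibrium the axis stays dark.

As $\Omega_\perp\to0$, both $Q$ and $C_\perp$ contain the growing variance $T_U/m\Omega_\perp^2$. It multiplies $\frac12D^2(D\beta)^2$, which is the blurring of the Larmor pulse by an uncertain position. A free charge diffuses, so its time-resolved flux has no stationary limit (compare the secular growth in \cite{LH26}). We turn to quantities that do not depend on its position.

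\section{SPECTRUM and TOTAL ENERGY}

\subsection{The Spectrum}

The outgoing annihilation operator is $b_{\rm in}+iJ$, where $J$ is the Fourier transform of the source. Since $b_{\rm in}$ annihilates the state, no interference term appears in the number of quanta (compare \cite{MP}). For rapidity $y$ and transverse momentum $\kappa=|k_\perp|$,
\begin{equation}
\frac{dN}{dy\,d^2k_\perp}=\frac{\sum_{\rm pol}\langle J^\dagger J\rangle}{16\pi^3}
\equiv\frac{e^2}{4\pi^3}\,{\cal N}(\kappa).
\end{equation}
By symmetry we take $k=\kappa(1,0,1,0)$. Then $J=e\int e^{i\kappa(R\sinh\tau-q_2)}$, with the measure $d\ell$ for scalars and $dz^j$ for photons. All the integrals follow from
\begin{equation}
\int d\tau\,e^{i\kappa\sinh\tau-i\omega\tau}=2e^{\pi\omega/2}K,\qquad K\equiv K_{i\omega}(\kappa). \label{bessel}
\end{equation}

For $q_\alpha=e^{-i\omega\tau}$, the first-order change of $J$ is $2e\,e^{\pi\omega/2}$ times
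\begin{equation}
\begin{array}{c|ccc}
 & q_1&q_2&q_3\\ \hline
\text{scalar}&K+\kappa K'&-i\kappa K&0\\
\text{photon}&-i\kappa K&-\kappa K'&-i\omega K
\end{array}\label{table}
\end{equation}
where $K'=\partial_\kappa K$. Let $P_\parallel$ be the squared modulus of the $q_1$ entry, and $P_\perp$ the sum of the squared moduli of the other two. Both are even in $\omega$. By (\ref{fdt}), each enters $\cal N$ with the weight $2\im\chi\,e^{-\pi\omega}/(1-e^{-2\pi\omega})=\im\chi/\sinh\pi\omega$.

For constant $q$ we have $J=2e\,i^ng(R)e^{-i\kappa q_2}$ with $g=RK_n(\kappa R)$, where $n=0$ for scalars and $n=1$ for photons. Bessel's equation gives $g''-g'=(\kappa^2+n^2-1)g$ at $R=1$. With (\ref{defa}), the mean photon amplitude is $\langle J\rangle=J_0(1-\kappa^2Q/2)$.

The mean scalar amplitude has the further factor $1-\frac12\langle q_1^2\rangle-\frac12\sum_\alpha\langle\dot q_\alpha^2\rangle=\langle d\ell/d\tau\rangle$. This factor is divergent for a point particle, but it is independent of $\kappa$ and only renormalizes the scalar charge. We absorb it in $e$. Altogether,
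\begin{equation}
{\cal N}(\kappa)=K_n(\kappa)^2\,(1-\kappa^2Q)
+\int\frac{d\omega}{2\pi}\,\frac{P_\perp\im\chi_\perp+P_\parallel\im\chi_\parallel}{\sinh\pi\omega}. \label{spec}
\end{equation}
The term $K_1^2$ is the classical photon spectrum \cite{NR}.

\subsection{The Uniform Field}

We now remove the harmonic potential. By (\ref{Q}), the total coefficient of $\im\chi_\perp$ in (\ref{spec}) is
\[
\frac{P_\perp-\kappa^2K_n^2\cosh\pi\omega}{\sinh\pi\omega}.
\]
It is bounded, and it is $O(\omega)$ because $P_\perp=\kappa^2K_n^2$ at $\omega=0$. Also $|\im\chi_\perp|\le1/[\gamma|\omega|(1+\omega^2)]$. The limit $\Omega_\perp\to0$ thus exists by dominated convergence. In the uniform field,
\begin{equation}
m\chi_\perp=-\frac1d,\qquad m\chi_\parallel=-\frac1{1+d},\qquad
d=\omega^2+i\sigma\omega(1+\omega^2). \label{chi}
\end{equation}

The function $\chi_\parallel$ has no real pole, but it has one at $\omega=i$. The stationary solution therefore differs from the causal one by multiples of $e^{\pm\tau}$. These are translations of the hyperbola in the $(x^0,x^1)$ plane, and they do not affect the spectrum. To see this, split
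\[
\langle J^\dagger J\rangle=\langle J^\dagger J\rangle_S+\tfrac12\langle[J^\dagger,J]\rangle .
\]
To order $\hbar$, the first term is the average of $|J|^2$ over the stochastic trajectories. A translation changes only the phase of $J$, even if it depends on the noise. In the second term, the pole changes $[q_1(\tau),q_1(\tau')]$ by a multiple of $\sinh(\tau-\tau')$. This drops out, because the variations of $J$ under $q_1=e^{\tau}$ and $q_1=e^{-\tau}$ are both imaginary multiples of $J_0$.

Equilibrium in a uniform field thus means stationarity up to a translation, with $R$ measured from the translated centre. Its spectrum is (\ref{spec}) with (\ref{chi}).

\subsection{The Radiated Energy}

A quantum has energy $\kappa/\sin\theta$, and $|dy|=d\theta/\sin\theta$. Hence
\begin{equation}
\frac{dE}{d\Omega}=\frac{e^2}{4\pi^3\sin^3\theta}\int_0^\infty\kappa^2{\cal N}\,d\kappa . \label{dE}
\end{equation}
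We use the standard integral \cite{GR}
\[
I_k\equiv\int_0^\infty\kappa^{k-1}K_{i\omega}^2\,d\kappa
=\frac{2^{k-3}}{\Gamma(k)}\,\Gamma(\tfrac k2)^2\,\Gamma(\tfrac k2+i\omega)\,\Gamma(\tfrac k2-i\omega),
\]
valid for $k>2|\im\omega|$. It gives
\begin{equation}
I_3=\frac{\pi^2(1+4\omega^2)}{32\cosh\pi\omega},\qquad I_5=\frac3{16}(9+4\omega^2)I_3 .
\end{equation}
Bessel's equation implies $\kappa^2K'^2=\frac12(\kappa\partial_\kappa)^2K^2-(\kappa^2-\omega^2)K^2$. Integration by parts then gives
\[
\int_0^\infty\kappa^4K'^2d\kappa=(\tfrac92+\omega^2)I_3-I_5,\qquad
\int_0^\infty2\kappa^3KK'd\kappa=-3I_3 .
\]
The moments of $K_n^2$ are the values at $\omega=in$. Inserting all this in (\ref{dE}), and restoring $a$ in the prefactor, we obtain
\begin{align}
\frac{dE}{d\Omega}&=\frac{(2n+1)\,e^2a}{128\pi\sin^3\theta}\,(1+\Delta), \label{energy}\\
\Delta&=\lambda\int\frac{d\omega}{2\pi}\,\bigl(H_\perp\im\chi_\perp+H_\parallel\im\chi_\parallel\bigr), \label{Delta}
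\end{align}
where
\begin{gather*}
H_\perp=\frac{2p}{\sinh2\pi\omega}-\coth\pi\omega,\qquad
H_\parallel=\frac{2p_\parallel}{\sinh2\pi\omega}+\coth\pi\omega,\\
p=(1+4\omega^2)(1+\tfrac49\omega^2),\\
\text{photon: }\ \lambda=\tfrac{15}{16},\ \ p_\parallel=\tfrac35p;\qquad
\text{scalar: }\ \lambda=\tfrac{27}{16},\ \ p_\parallel=\tfrac1{27}(1+4\omega^2)(13+4\omega^2).
\end{gather*}
The integral converges for every $\sigma>0$.

\subsection{Weak Damping}

Since $H_\perp$ and $H_\parallel$ are odd, we may replace $\im\chi$ by $-i\chi$ in (\ref{Delta}) and move the contour to $\im\omega=1/4$. The half residue at the origin does not depend on $\sigma$. On the new line, $|d|$ and $|1+d|$ exceed a constant times $|\omega|^2$ for small $\sigma$. The two $\coth$ terms combine with the factor $1/[d(1+d)]$. The second $\sigma$ derivative of the integrand is therefore uniformly $O(|\omega|^{-2})$, and we may expand to first order under the integral.

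At $\sigma=0$ the integrand is odd, so only the origin contributes. It gives
\[
\lambda\,\frac{T_U}{m}\,\pi H_\perp'(0)=\lambda\,\frac{T_U}m\Bigl(\frac{40}9-\pi^2\Bigr).
\]

The term linear in $\sigma$ is $\lambda\sigma T_U/m$ times the integral of $(1+\omega^2)H_\perp/\omega^3+\omega H_\parallel/(1+\omega^2)$. For photons this integrand equals
\begin{align*}
&\frac1{\sinh2\pi\omega}\Bigl(\frac2{\omega^3}+\frac{98}{9\omega}+\frac{704}{45}\,\omega
+\frac{256}{45}\,\omega^3-\frac{2\omega}{1+\omega^2}\Bigr)\\
&\qquad-\coth\pi\omega\,\Bigl(\frac1{\omega^3}+\frac1{\omega(1+\omega^2)}\Bigr).
\end{align*}
The integrals needed along the line are
\[
\begin{array}{c|ccccc}
h(\omega)&\omega^{-3}&\omega^{-1}&\omega&\omega^3&\omega/(1+\omega^2)\\ \hline
\int h\,d\omega/\sinh2\pi\omega&6\zeta(3)&-2\ln2&\frac18&\frac1{64}&\frac32-2\ln2
\end{array}
\]
The $\coth$ term gives $2\zeta(3)-1$, from its residues at $\omega=i,2i,\dots$. The total is $14\zeta(3)-\frac{160}9\ln2-\frac{88}{45}$. Thus
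\begin{align}
\Delta_{\rm photon}&=\frac{T_U}{m}\Bigl[\frac{25}6-\frac{15\pi^2}{16}
+\Bigl(\frac{105}{8}\zeta(3)-\frac{50}3\ln2-\frac{11}6\Bigr)\sigma+O(\sigma^2)\Bigr],\nonumber\\
\Delta_{\rm scalar}&=\frac{T_U}{m}\Bigl[\frac{15}2-\frac{27\pi^2}{16}+O(\sigma)\Bigr]. \label{weak}
\end{align}
The photon bracket is approximately $-5.09+2.39\,\sigma$. The suppression suggested in \cite{OYZ} is therefore real for the total energy, and its coefficient is now fixed.

At order $\sigma^0$ we can express the result through the applied field ${\cal E}$. Let $a_0=e{\cal E}/m$. An undamped orbit with transverse proper velocity $v_\perp$ has $R^2=(1+v_\perp^2)/a_0^2$. The equipartition relation $\langle v_\perp^2\rangle=2T_U/m$ of \cite{IYZ} then gives $a=a_0(1-T_U/m)$. For photons,
\begin{equation}
\frac{dE}{d\Omega}=\frac{3e^2a_0}{128\pi\sin^3\theta}
\Bigl[1-\Bigl(\frac{15\pi^2}{16}-\frac{19}6\Bigr)\frac{T_U}m\Bigr]. \label{final}
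\end{equation}

We have not determined the relation between $a$ and $a_0$ at order $\sigma$, so the second term of $\Delta_{\rm photon}$ refers to the definition (\ref{defa}). It has the order $\hbar e^4/m^2$ of pair emission \cite{pairs}. For an electron it is smaller than the uncalculated $\hbar^2$ terms by a factor of order the fine structure constant.

\subsection{Two Checks}

The flux (\ref{flux}) was derived with interference terms and the spectrum (\ref{spec}) without them. They must give the same energy. By Parseval's theorem and (\ref{bessel}),
\[
\int du\,[D^2(Y_\alpha e^{-i\omega s})]^2=\frac4\pi\int_0^\infty d\kappa\,\kappa^2
\times(\kappa^2K^2,\ \kappa^2K'^2,\ -\omega^2K^2)
\]
for $\alpha=1,2,3$. These are even in $\omega$, so only $\im\chi$ survives in $C_\alpha$. They enter (\ref{flux}) with the signs $(+,+,-)$ and rebuild $P_\parallel$ and $P_\perp$. Also $\int du\,D\beta\,D^3\beta=-(4/\pi)\int\kappa^4K_1^2d\kappa$. Hence $\int f\,du$ equals (\ref{dE}).

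The leading coefficient can also be found without the noise. At order $e^2$, a photon is emitted from the orbit with the mean of the initial and final transverse momenta. This is the recoil phase of \cite{HW,YN}. From (\ref{bessel}),
\[
{\cal N}=\bigl\langle e^{\pi\nu}(K_{i\nu}'^2+v_3^2K_{i\nu}^2)\bigr\rangle,\qquad
\nu=\kappa\Bigl(v_2-\frac{\kappa}{2m}\Bigr).
\]
With $\langle v_2^2\rangle=\langle v_3^2\rangle=T_U/m$, the correction to $K_1^2$ is
\[
\frac{T_U}{2m}\bigl[\partial_\omega^2P_\perp|_{\omega=0}-\pi^2\kappa^2K_1^2\bigr].
\]
This is the $\sigma\to0$ limit of (\ref{spec}), in which $m\omega\im\chi_\perp\to\pi\delta(\omega)$. It also shows that the $25/6$ in (\ref{weak}) is the classical radiation of the thermal motion, while $-15\pi^2/16$ is due to recoil.

\section{RADIATION in the FORWARD DIRECTION}

Equilibrium takes a proper time $1/a\sigma$, which is very long in practice \cite{IYZ}. On the axis the opposite regime can be solved too. We keep $a$ explicit and work at order $e^2\hbar$, so damping is neglected.

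Let the charge be inertial in the remote past, and then move along $x^1$ under a force with no transverse component. Its rapidity $\eta(\tau)$ is arbitrary, and $a(\tau)=\dot\eta$ is positive towards the observer. Its initial transverse proper velocity has zero mean and variance $\langle v_\perp^2\rangle=O(\hbar)$, and is uncorrelated with the incoming field.

Put $u(\tau)=z^0-z^1$ and $\psi(u)=d\tau/du=e^\eta$. On the axis the classical radiation field vanishes, so the mean second-order field does not contribute. Longitudinal motion does not radiate there either. The only retarded field is
\[
rA^j=\frac{e}{4\pi}\,\psi\,v^j,\qquad j=2,3 .
\]

The Lorentz force integrates to $mv^j=p^j-eA_h^j(z)+\cdots$, where $p^j$ is the initial momentum. The omitted terms contain only $A_h^0$ and $A_h^1$, which are uncorrelated with $A_h^j$. Since $(x-z)^2\simeq2r[u-u(\tau)]$,
\[
\langle rA_h^j(u)\,v^k(\tau)\rangle_S=\frac{e\,\delta^{jk}}{8\pi^2m\,[u-u(\tau)]}.
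\]
The two interference terms in $r^2\sum_j\langle A^j(u)A^j(u')\rangle_S$ therefore add up to
\begin{equation}
-\frac{e^2}{16\pi^3m}\,\frac{\psi(u)-\psi(u')}{u-u'} .
\end{equation}
The mixed derivative $\partial_u\partial_{u'}$ of the difference quotient is $\psi'''/6$ at $u'=u$. Using $d/du=\psi\,d/d\tau$, we find
\begin{align}
f(u,0)&=\Bigl(\frac e{4\pi}\Bigr)^2\Bigl[\langle v_\perp^2\rangle\,\psi'^2-\frac{\psi'''}{6\pi m}\Bigr]\nonumber\\
&=\Bigl(\frac e{4\pi}\Bigr)^2e^{4\eta}\Bigl[a^2\langle v_\perp^2\rangle
-\frac{6a^3+7a\dot a+\ddot a}{6\pi m}\Bigr]. \label{axis}
\end{align}
Like the flux from a moving mirror \cite{FD}, this is local in the trajectory.

Define the transverse temperature by $\langle v_\perp^2\rangle=2T_\perp/m$. On any interval of constant acceleration towards the observer,
\begin{equation}
f(u,0)=\frac{e^2a^2}{8\pi^2m}\,e^{4\eta}\,(T_\perp-T_U). \label{thermo}
\end{equation}
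The forward signal of \cite{CT} is the $T_\perp$ term with $T_\perp=T_U$. Interference removes it at exactly that temperature, in agreement with (\ref{flux}). A colder particle gives a negative flux, that is, field fluctuations below the vacuum level.

The Unruh temperature thus marks the zero of the forward flux, and no relaxation time is needed to see it. The interference term in (\ref{axis}) is a total derivative, however, and carries no net energy over a completed acceleration. Observing it would require a time-resolved measurement of the field rather than a count of photons.

\end{document}
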